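\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\tn}{\tilde{\mathbf{n}}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\begin{document}

\title{The Secrecy Capacity of the Gaussian Wire-Tap Channel with a Helper
under Weak and Very Strong Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter sends a confidential message over a vector Gaussian channel
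while an independent helper jams an eavesdropper, whose own channel may be
arbitrarily good. The helper may use any signal, including a structured code.
Under explicit conditions we determine the secrecy capacity exactly, and show
that Gaussian signals attain it. With single antennas, the result covers very
strong interference and zero interference above a jamming power threshold, as
well as an open set of channels with weak interference. On a smaller open set,
we prove that cooperative jamming attains the secrecy sum capacity of the
nondegraded Gaussian multiple access wire-tap channel. The converse enhances
the eavesdropper, so that her noise acquires a large Gaussian component. It
then shows that a non-Gaussian jamming signal loses at least as much as it
gains.
\end{abstract}

\section{Introduction}
Secrecy at the physical layer rests on an advantage of the legitimate receiver
over the eavesdropper. When the channel offers no such advantage, a second
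transmitter can create one by jamming. The jamming signal is usually taken to
be Gaussian. This paper asks when that choice is optimal.

The wire-tap channel goes back to Wyner \cite{wyner}. Csisz\'ar and K\"orner
\cite{ck} found its capacity without degradedness, and the Gaussian case was
solved in \cite{lh} for single antennas and in \cite{kw,oh} for multiple
antennas. Bagherikaram, Motahari and Khandani \cite{bmk} showed that Gaussian
codes are optimal for the degraded vector broadcast channel whose noisiest
receiver is the eavesdropper. Ekrem and Ulukus \cite{eu} treated arbitrary
channel matrices. All of these converses concern one transmitter, and all use
the fact that the eavesdropper's noise is Gaussian.

With a helper, that noise is part of the code. Tekin and Yener \cite{ty}
introduced cooperative jamming for the multiple access wire-tap channel, and
Lai and El Gamal \cite{le} proposed that the helper send dummy codewords.
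Tang, Liu, Spasojevi\'c and Poor \cite{tang} combined the two schemes for the
channel
\begin{equation}\label{scalar}
y=x_1+\sqrt b\,x_2+n_1,\qquad z=\sqrt a\,x_1+x_2+n_2,
\end{equation}
where $x_1$ is the transmitter's signal, $x_2$ is the helper's, their powers
are $P_1$ and $P_2$, and the noises have unit variance. They gave three upper
bounds, which in general do not meet their achievable rate. Gaussian signals
are not always optimal, since structured jamming yields positive secure
degrees of freedom \cite{hy,xu}. Later work obtained finer approximations
\cite{fw,cg}, or optimized the covariances of Gaussian inputs \cite{fs}. The
secrecy sum capacity of the multiple access channel is known in the degraded
case \cite{ty2}, which requires $ab=1$. We know of no open set of parameters
in \eqref{scalar} on which jamming is useful and either capacity has been
determined.

In this paper we find such sets. Write $\gamma(x)=\frac12\log(1+x)$. If $b=0$
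or $b\ge1+P_1$, we prove that the secrecy capacity is
\[
\gamma(P_1)-\gamma\Big(\frac{aP_1}{1+P_2}\Big)
\qquad\text{whenever}\qquad P_2+2\ge4a\Big(1+\frac1{P_1}\Big).
\]
The constant $4$ cannot be lowered below $e=2.718\ldots$. Under weak
interference, we prove that the secrecy capacity is
\[
\gamma\Big(\frac{P_1}{1+bP_2}\Big)-\gamma\Big(\frac{aP_1}{1+P_2}\Big).
\]
For $\sqrt b\,(1+P_2)\ge\sqrt a\,(1+bP_2)$, our weak interference condition is
\[
b(1+P_2)(1+2aP_1+P_2)<a(1+bP_2)(1+P_1+bP_2),
\]
and the nonstrict inequality with $aP_1$ in place of $2aP_1$ is necessary for
the formula to hold. Under a stronger condition, the sum rate cannot be raised
by letting the helper send a message of its own. The converses are proved for
vector channels, and they allow $a>1$, where the capacity without a helper is
zero. These results are counterparts, for secrecy, of the very strong
\cite{carleial} and noisy \cite{mk,skc,av} interference theorems.

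In \cite{bmk} only the legitimate receivers are enhanced. We enhance the
eavesdropper instead, using a bound of Sato's type \cite{sato,kw,tang}, and
then compare the enhanced eavesdropper with the receiver in two ways. The first
is an entropy inequality whose proof adapts the variance drop argument of
\cite{abbn,mb}. The second integrates the relation between information and
estimation \cite{pv} along a path of channels, as \cite{blps} does in the
absence of a helper. The new point there is that one Fisher information matrix
measures both the gain from non-Gaussian jamming on one part of the path and
the loss on another. The loss reflects the Kac--Bernstein characterization of
the Gaussian law, which enters converses differently in \cite{gn,mkr}.

Section II gives the model and the tools we quote. Section III treats the
vector channel, Section IV treats \eqref{scalar}, and Section V concludes.

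\section{Preliminaries}
The Aligned Wire-Tap Channel with a Helper (AWCH) is
\begin{equation}\label{model}
\y=\x_1+A\x_2+\n_1,\qquad \z=\x_1+\x_2+\n_2,
\end{equation}
where
\begin{itemize}
\item $\x_1,\x_2\in\mathbb R^t$ are the inputs of the transmitter and the
helper, with covariance constraints $S_1,S_2\succ0$;
\item $\y$ and $\z$ are observed by the receiver and the eavesdropper;
\item $A$ is an arbitrary real $t\times t$ matrix, known to all terminals;
\item $\n_k\sim\mathcal N(0,N_k)$ with $N_k\succ0$, independent of the inputs
and over time. No order between $N_1$ and $N_2$ is assumed.
\end{itemize}
A channel with square gain matrices reduces to \eqref{model} if the three
matrices other than the one from helper to receiver are invertible.

From now on, bold letters denote blocks of $n$ channel uses, written as
$t\times n$ matrices. The constraints are
$\frac1n\E[\x_k\x_k^T]\preceq S_k$. A noise block ``with covariance $N$'' has
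independent $\mathcal N(0,N)$ columns. When a block is regarded as a vector,
each $t\times t$ matrix is replaced by its Kronecker product with $I_n$. We
write $\langle\uu,\uu'\rangle=\E\tr(\uu^T\uu')$ and
$\|\uu\|_B^2=\langle\uu,B\uu\rangle$. Logarithms are natural.

A code has independent uniform messages $W_1,W_2$ of rates $R_1,R_2$,
stochastic encoders $W_k\mapsto\x_k$ with independent randomness, and a decoder
that estimates $(W_1,W_2)$ from $\y$.

\begin{defi}
A pair $(R_1,R_2)$ is achievable if, along some sequence of codes, the error
probability and $\frac1nI(W_1,W_2;\z)$ tend to zero. The secrecy capacity $C_s$
is the supremum of $R_1$ over achievable pairs $(R_1,0)$. The secrecy sum
capacity $C_{\rm sum}$ is the supremum of $R_1+R_2$ over achievable pairs.
\end{defi}

In the definition of $C_s$, therefore, $\x_2$ is an arbitrary random block
that obeys its constraint and is independent of $(W_1,\x_1)$.

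\begin{defi}
Let $\uu=\x+\n$, where $\x$ has finite second moments and
$\n\sim\mathcal N(0,N)$, $N\succ0$, is independent of $\x$. Fix a reference
covariance $\Sigma=K+N$ with $K\succeq0$. The residual of $\uu$ is
\begin{equation}\label{res}
\s=-\Sigma\nabla\log p_{\uu}(\uu)-\uu=\E[KN^{-1}\n-\x\mid\uu].
\end{equation}
We put $F(\uu)=\|\s\|^2_{\Sigma^{-1}}$, and write $D(\uu)$ for the relative
entropy of $\uu$ with respect to $\mathcal N(0,\Sigma)$.
\end{defi}

The second equality in \eqref{res} follows from
$-\nabla\log p_{\uu}(\uu)=N^{-1}\E[\n|\uu]$. The reference $\Sigma$ need not be
the covariance of $\uu$. We use four known facts.
\begin{itemize}
\item[(F1)] \emph{De Bruijn's identity} \cite{bgl}. With an independent
$\uu_G\sim\mathcal N(0,\Sigma)$,
\[
D(\uu)=\int_0^\infty F\big(e^{-\tau}\uu+\sqrt{1-e^{-2\tau}}\,\uu_G\big)\,d\tau .
\]
\item[(F2)] \emph{The Gaussian logarithmic Sobolev inequality} \cite{bgl}.
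$D(\uu)\le\frac12F(\uu)$.
\item[(F3)] \emph{Gebelein's inequality} \cite{janson}. Let
$\tn\sim\mathcal N(0,\tilde N)$ be the sum of $\n\sim\mathcal N(0,N)$ and an
independent Gaussian vector, with $N\preceq\kappa\tilde N$. If $\phi(\tn)$ has
mean zero, then $\E(\E[\phi(\tn)|\n])^2\le\kappa\,\E\phi(\tn)^2$.
\item[(F4)] \emph{The I-MMSE relation} \cite{pv}. Let $\oo=H_\tau\x+\n$, where
$\n$ is standard Gaussian, $\x$ has finite second moments, and $H_\tau$ is
smooth in $\tau$. Call $\Omega=H_\tau^TH_\tau$ the Gram matrix of $\oo$. Then
$\frac d{d\tau}I(\x;\oo)
=\frac12\langle\x-\E[\x|\oo],\dot\Omega(\x-\E[\x|\oo])\rangle$.
\end{itemize}
If $W$ is a message and $(W,\x)$ is independent of $\n$, then subtracting from
(F4) its conditional version gives
\begin{equation}\label{immse}
\frac d{d\tau}I(W;\oo)=\frac12\langle\Delta\x,\dot\Omega\,\Delta\x\rangle,
\qquad \Delta=\E[\,\cdot\mid\oo,W]-\E[\,\cdot\mid\oo].
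\end{equation}
The operator $\Delta$ is an orthogonal projection in $L^2$, and it annihilates
every function of $\oo$.

\section{The Secrecy Capacity of The AWCH}
For a noise covariance $\Theta\succ0$, let
\[
g(\Theta)=\tfrac12\log|I+S_1\Theta^{-1}|,\qquad
M(\Theta)=(S_1^{-1}+\Theta^{-1})^{-1}.
\]
These are the mutual information and the estimation error for a Gaussian input
of covariance $S_1$.

\begin{defi}
Let $U=AS_2A^T+N_1$ and $V=S_2+N_2$ be the total noise covariances at the
receiver and at the eavesdropper, and let $L=U^{-1}AV$. The Gaussian jamming
rate is $R^G=g(U)-g(V)$.
\end{defi}

We start from the standard bounds.

\begin{thm}\label{standard}
We have $C_{\rm sum}\ge C_s\ge R^G$. Every sequence of codes achieving
$(R_1,R_2)$ satisfies
\begin{equation}\label{fano}
n(R_1+R_2)\le I(W_1,W_2;\y)-I(W_1,W_2;\z)+o(n).
\end{equation}
\end{thm}
\begin{IEEEproof}
If the helper sends independent $\mathcal N(0,S_2)$ symbols, the transmitter
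sees a memoryless Gaussian wire-tap channel, on which $R^G$ is achievable
\cite{ck,kw}. Fano's inequality and the secrecy condition give \eqref{fano}.
\end{IEEEproof}

The difficulty is to maximize \eqref{fano} over independent blocks $\x_1$ and
$\x_2$. The helper's block may have memory and may be discrete, and $N_2$ may
be arbitrarily small. We therefore pass to an eavesdropper with smoother noise.

\begin{defi}
Let $\f$ be an independent noise block with covariance $V$. Put
$\n_3=\n_2+\f$, which has covariance $N_3=S_2+2N_2$, and $\q=\x_2+\n_3$. The
enhanced eavesdropper observes
\[
\z'=\tfrac12\big(\z+(\x_1+\f)\big)=\x_1+\tfrac12\q .
\]
\end{defi}

Since $S_2+N_3=2V$, her nominal noise covariance is $V/2$. Its Gaussian part
is $N_3/4\succeq V/4$, however small $N_2$ is. The next theorem will compare
her with a receiver that suffers no interference.

\begin{thm}\label{shared}
Let $\x_1,\x_2,\n,\n'$ be independent centered random vectors of the same
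dimension, with finite second moments. Suppose that $\n$ and $\n'$ are
Gaussian, that $\n$ has covariance $N\succ0$, and that $\tn=\n+\n'$ has
covariance $\tilde N$. Let $K_1,K_2\succ0$ and $0<\kappa<1$ satisfy
\[
N\preceq\kappa\tilde N,\qquad \kappa(K_1+N)\preceq K_1 .
\]
Give $\uu_1=\x_1+\n$, $\uu_2=\x_2+\tn$ and $\uu_3=\x_1+\x_2+\tn$ the reference
covariances $\Sigma_1=K_1+N$, $\Sigma_2=K_2+\tilde N$ and
$\Sigma_3=K_1+K_2+\tilde N$. Then
\[
D(\uu_3)\le D(\uu_1)+D(\uu_2).
\]
\end{thm}
\begin{IEEEproof}
Let $\s_i$ be the residual of $\uu_i$. We have the Markov chains
$(\x_1,\n)\to\uu_1\to\uu_3$ and $(\x_2,\tn)\to\uu_2\to\uu_3$. Moreover,
$N^{-1}\n-\tilde N^{-1}\tn$ is centered and independent of $(\x_1,\x_2,\tn)$.
Hence \eqref{res} gives
\begin{equation}\label{proj}
\E[\s_1+\s_2\mid\uu_3]
=\E[(K_1+K_2)\tilde N^{-1}\tn-\x_1-\x_2\mid\uu_3]=\s_3 .
\end{equation}
Put $\e=\Sigma_3^{-1}\s_3$, which is centered. Split it into the orthogonal
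parts $\e_0=\E[\e|\x_2,\tn]$ and $\e_1=\e-\e_0$, and let
$\Pi=\E[\,\cdot\,|\x_1,\n]$.

The vector $\Pi\e_0=\E\big[\E[\e_0|\tn]\,\big|\,\n\big]$ is a function of
$\n$, and (F3) gives
$\|\Pi\e_0\|_{\Sigma_1}^2\le\kappa\|\e_0\|_{\Sigma_1}^2$. The conditional
expectation of a function of $\n$ given $(\x_1,\x_2,\tn)$ depends only on
$\tn$. So $\e_1$, and with it $\Pi\e_1$, is orthogonal to all functions of
$\n$. Therefore
\[
\|\Pi\e\|_{\Sigma_1}^2+\|\e_0\|_{\Sigma_2}^2
\le\|\e_0\|^2_{\kappa\Sigma_1+\Sigma_2}+\|\e_1\|_{\Sigma_1}^2
\le\|\e\|_{\Sigma_3}^2=F(\uu_3),
\]
where we used $\kappa\Sigma_1+\Sigma_2\preceq\Sigma_3$ and
$\Sigma_1\preceq\Sigma_3$. By \eqref{proj} and the Cauchy--Schwarz inequality,
\[
F(\uu_3)=\langle\Pi\e,\s_1\rangle+\langle\e_0,\s_2\rangle
\le\sqrt{F(\uu_3)}\,\sqrt{F(\uu_1)+F(\uu_2)} .
\]
Thus $F(\uu_3)\le F(\uu_1)+F(\uu_2)$.

Apply this inequality with $\x_k$ replaced by
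$e^{-\tau}\x_k+\sqrt{1-e^{-2\tau}}\,\x_{k,G}$, where the
$\x_{k,G}\sim\mathcal N(0,K_k)$ are independent of everything else. Each
$\uu_i$ then has the law that appears in (F1). Integration over $\tau$
completes the proof.
\end{IEEEproof}

When $A\ne0$, the helper may also try to make the receiver's noise less
harmful. To measure this, let $\s_{\q}$ be the residual of $\q$ with reference
covariance $2V$, and define
\begin{equation}\label{rdef}
\begin{gathered}
\rr=\rr(\q)=V^{-1}\s_{\q}=2N_3^{-1}\E[\n_3|\q]-V^{-1}\q,\\
J=\tfrac1n\E[\rr\rr^T],\qquad
\Gamma=V^{-1}\big(S_2-\tfrac1n\E[\x_2\x_2^T]\big)V^{-1}.
\end{gathered}
\end{equation}
Both $J$ and $\Gamma$ vanish for Gaussian jamming with covariance $S_2$. For
$\Theta\succ U$, let
\[
\Psi(\Theta)=M(\Theta)+(L-I)^T(U^{-1}-\Theta^{-1})^{-1}(L-I).
\]

\begin{thm}\label{path}
Suppose that $L^TUL\preceq V/2$ and $U\prec\Theta\preceq V/2$. Let $W$ be a
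message, and let $\x_1$ be centered with
$\frac1n\E[\x_1\x_1^T]\preceq S_1$. Let $\x_2$ be any block with finite second
moments that is independent of $(W,\x_1)$. Then
\begin{equation}\label{main}
\frac{I(W;\y)-I(W;\z)}n\le R^G
+\frac12\tr\Gamma\big[L^TM(U)L-M(V)\big]
+\frac12\tr J\big[\Psi(\Theta)-M(V/2)\big].
\end{equation}
\end{thm}
\begin{IEEEproof}
For $G\succeq0$, let $\w_G=G\x_1+\n_G$, where $\n_G$ is an independent noise
block with covariance $G$. This observation of $\x_1$ has Gram matrix $G$. The
sum of two such observations with independent noises is a sufficient statistic
for the pair, and their Gram matrices add.

For a square matrix $\Lambda$ and $Q\succ0$, write $M=M(Q^{-1})$ and
\[
\Phi(\Lambda,Q)=g(Q^{-1})+\tfrac12\tr(\Gamma\Lambda^TM\Lambda).
\]
Since $\dot M=-M\dot QM$, along any path we have
\begin{equation}\label{dphi}
\dot\Phi=\tfrac12\tr\dot Q\big(M-M\Lambda\Gamma\Lambda^TM\big)
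+\tr(\dot\Lambda\Gamma\Lambda^TM).
\end{equation}
The first two terms on the right of \eqref{main} equal
$\Phi(L,U^{-1})-\Phi(I,V^{-1})$. We go from $\z$ to $\y$ in three steps.

\emph{Step 1: enhancing the eavesdropper.}
Give her $\w_G$, and increase $G$ along two straight segments, first from $0$
to $V^{-1}$ and then to $\Theta^{-1}-V^{-1}$. On both segments
$\dot G\succeq0$, because $\Theta\preceq V/2$. Put $Q=V^{-1}+G$. The linear
estimate $M(V^{-1}\z+\w_G)$ of $\x_1$ has error
\[
\bxi=M\big(S_1^{-1}\x_1-V^{-1}(\x_2+\n_2)-\n_G\big),\qquad
\tfrac1n\E[\bxi\bxi^T]\preceq M-M\Gamma M .
\]

On the second segment she can do better. Represent $\w_G$ by the pair
$(\x_1+\f,\w_{G-V^{-1}})$, so that $\n_G=V^{-1}\f+\n_{G-V^{-1}}$. She can then
compute
\[
\q'=\z-(\x_1+\f)=\x_2+\n_3',\qquad\n_3'=\n_2-\f .
\]
The pair $(\x_2,\n_3')$ has the law of $(\x_2,\n_3)$ and is independent of
$(\x_1,\n_{G-V^{-1}})$. Also $\E[\f|\x_2,\n_3']=-VN_3^{-1}\n_3'$. Hence, by
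\eqref{rdef},
\[
\E[\bxi|\q']=-MV^{-1}\E[\q'+2\f\mid\q']=M\rr(\q').
\]
Adding this correction to the estimate reduces the error matrix to at most
$M-M\Gamma M-MJM$.

We have $I(W;\z,\w_G)-I(W;\z)\le I(\x_1;\w_G|\z)$. Apply (F4) conditionally on
$\z$, and use these error bounds, \eqref{dphi} with $\Lambda=I$, and
$\tr(\dot QMJM)=-\tr(J\dot M)$. At the end of the path she can compute
\[
\oo_0=\big(2\x_1+\q,\ \w_{\Theta^{-1}-2V^{-1}}\big),
\]
and we conclude that
\begin{equation}\label{step1}
\frac{I(W;\oo_0)-I(W;\z)}n\le\Phi(I,\Theta^{-1})-\Phi(I,V^{-1})
-\frac12\tr J\big[M(V/2)-M(\Theta)\big].
\end{equation}

\emph{Step 2: changing the direction of the interference.}
Put $B=U^{-1}-\Theta^{-1}\succ0$. For $0\le\tau\le1$, let
\[
\Lambda=I+\tau(L-I),\qquad Q=\Theta^{-1}+\tau B,\qquad
G_\tau=Q-2\Lambda V^{-1}\Lambda^T,\qquad
\oo_\tau=\big(2\Lambda^T\x_1+\q,\ \w_{G_\tau}\big).
\]
We have $G_0\succeq0$. Also $G_1\succeq0$, since this and $L^TUL\preceq V/2$
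both say that $U^{1/2}LV^{-1/2}$ has operator norm at most $1/\sqrt2$. The
identity
\[
G_\tau=(1-\tau)G_0+\tau G_1+2\tau(1-\tau)(L-I)V^{-1}(L-I)^T
\]
shows that $G_\tau\succeq0$. It also realizes $G_\tau$ by a channel matrix that
is continuous on $[0,1]$ and smooth on $(0,1)$, so \eqref{immse} applies.

As an observation of $(\x_1,\x_2)$, the block $\oo_\tau$ has Gram matrix
\[
\begin{pmatrix}
G_\tau+4\Lambda N_3^{-1}\Lambda^T&2\Lambda N_3^{-1}\\
2N_3^{-1}\Lambda^T&N_3^{-1}
\end{pmatrix},
\]
and hence
\[
\frac d{d\tau}I(W;\oo_\tau)
=\tfrac12\langle\Delta\x_1,\dot G_\tau\Delta\x_1\rangle
+2\big\langle\Delta\x_1,\dot\Lambda N_3^{-1}
(2\Lambda^T\Delta\x_1+\Delta\x_2)\big\rangle .
\]
The first component of $\oo_\tau$ is annihilated by $\Delta$. This gives
$2\Lambda^T\Delta\x_1+\Delta\x_2=-\Delta\n_3$ and
$\Delta\q=-2\Lambda^T\Delta\x_1$. Because $\n_3\to\q\to(\oo_\tau,W)$ is a
Markov chain, $\Delta\n_3=\Delta\E[\n_3|\q]$. So \eqref{rdef} gives
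$2N_3^{-1}\Delta\n_3=\Delta\rr-2V^{-1}\Lambda^T\Delta\x_1$. Substitute this,
use $\dot G_\tau+2\frac d{d\tau}(\Lambda V^{-1}\Lambda^T)=B$, and complete the
square:
\begin{equation}\label{square}
\frac d{d\tau}I(W;\oo_\tau)
=\tfrac12\|\Delta\x_1\|_B^2-\langle\Delta\x_1,\dot\Lambda\Delta\rr\rangle
\le\tfrac12\big\|\Delta(\x_1-B^{-1}\dot\Lambda\rr)\big\|_B^2 .
\end{equation}

From $\oo_\tau$ one can form
\begin{equation}\label{stat}
\Lambda V^{-1}(2\Lambda^T\x_1+\q)+\w_{G_\tau}
=Q\x_1+\Lambda V^{-1}\q+\n_{G_\tau}.
\end{equation}
Subtracting $M$ times \eqref{stat} from $\x_1$ leaves
$\bxi=M(S_1^{-1}\x_1-\Lambda V^{-1}\q-\n_{G_\tau})$, and
$\Delta\bxi=\Delta\x_1$. By \eqref{rdef},
$\frac1n\E[\q\q^T]=2V-V\Gamma V$ and $\frac1n\E[\rr\q^T]=\Gamma V$. Therefore
\[
\tfrac1n\E[\bxi\bxi^T]\preceq M-M\Lambda\Gamma\Lambda^TM,\qquad
\tfrac1n\E[\rr\bxi^T]=-\Gamma\Lambda^TM .
\]
In \eqref{square}, replace $\x_1$ by $\bxi$, drop the projection $\Delta$, and
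expand. By \eqref{dphi},
\[
\frac1n\frac d{d\tau}I(W;\oo_\tau)
\le\frac1{2n}\big\|\bxi-B^{-1}\dot\Lambda\rr\big\|_B^2
\le\dot\Phi+\tfrac12\tr\big(J\dot\Lambda^TB^{-1}\dot\Lambda\big).
\]
As $\dot\Lambda=L-I$, integration yields
\begin{equation}\label{step2}
\frac{I(W;\oo_1)-I(W;\oo_0)}n\le\Phi(L,U^{-1})-\Phi(I,\Theta^{-1})
+\frac12\tr J\big[\Psi(\Theta)-M(\Theta)\big].
\end{equation}

\emph{Step 3: recovering the receiver.}
At $\tau=1$, multiply \eqref{stat} by $U$. Since $ULV^{-1}=A$, the result is
\begin{equation}\label{recover}
\x_1+A\q+U\n_{G_1}=\x_1+A\x_2+(A\n_3+U\n_{G_1}).
\end{equation}
The Gaussian term has covariance $A(2V-S_2)A^T+U-2AVA^T=N_1$. Thus
\eqref{recover} has the same joint law with $W$ as $\y$, and
$I(W;\y)\le I(W;\oo_1)$. Adding \eqref{step1} and \eqref{step2} proves
\eqref{main}.
\end{IEEEproof}

We now state the capacity theorem.

\begin{thm}\label{cap}
The following hold for the AWCH.
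\begin{enumerate}
\item Suppose that $S_1\succeq pN_1$ and $S_2+2N_2\succeq4(1+1/p)N_1$ for some
$p>0$. Then $C_s\le g(N_1)-g(V)$ for every $A$. In particular, $C_s=R^G$ if
$A=0$.
\item Suppose that $L^TUL\preceq V/2$, and that $\Psi(\Theta)\preceq M(V/2)$
for some $\Theta$ with $U\prec\Theta\preceq V/2$. Then $C_s=R^G$.
\item Suppose that $\Psi(\Theta)+L^TUL\preceq M(V/2)$ for some such $\Theta$.
Then $C_{\rm sum}=R^G$.
\item Conversely, $C_s=R^G$ is possible only if $L^TM(U)L\preceq M(V)$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Subtracting the means of the inputs preserves the constraints and changes no
mutual information, so we take both inputs to be centered. By
Theorem~\ref{standard}, for the first three parts it suffices to bound the
right side of \eqref{fano}.

\emph{1)} Let $\y_0=\x_1+\n_1$. Since $\x_2$ is independent of
$(W_1,\x_1,\n_1)$, we have $I(W_1;\y)\le I(W_1;\y_0)$. We compare $\z$ with
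$\z'$, and then $\z'$ with $\y_0$.

The block $\bxi=\x_1-M(V)V^{-1}\z$ satisfies
$\frac1n\E[\bxi\bxi^T]\preceq M(V)$. Hence
\begin{equation}\label{first}
\begin{aligned}
I(W_1;\z')-I(W_1;\z)&\le I(\x_1;\x_1+\f\mid\z)\le h(\bxi+\f)-h(\f)\\
&\le\tfrac n2\log|I+M(V)V^{-1}|=n\,[g(V/2)-g(V)].
\end{aligned}
\end{equation}

Next apply Theorem~\ref{shared} to $\x_1$ and $\x_2/2$, with
\[
N=N_1,\quad\tilde N=N_3/4,\quad K_1=S_1,\quad K_2=S_2/4,\quad
\kappa=p/(1+p).
\]
Its two matrix hypotheses are those assumed here, and $\Sigma_2=V/2$. The
blocks $\uu_1$ and $\uu_3$ are versions of $\y_0$ and $\z'$ for which
$W_1\to\x_1\to\uu_1\to\uu_3$ is a Markov chain. Consequently,
\[
I(W_1;\y_0)-I(W_1;\z')\le I(\x_1;\uu_1)-I(\x_1;\uu_3)
=h(\uu_1)+h(\uu_2)-h(\uu_3)-h(\n_1).
\]
Let $E_i=\Sigma_i-\frac1n\E[\uu_i\uu_i^T]$. Then $E_1,E_2\succeq0$,
$E_3=E_1+E_2$, and
\[
h(\uu_i)=\tfrac n2\log|2\pi e\Sigma_i|-\tfrac n2\tr(\Sigma_i^{-1}E_i)-D(\uu_i).
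\]
The trace terms have a nonpositive total, because
$\Sigma_3\succeq\Sigma_1$ and $\Sigma_3\succeq\Sigma_2$. So do the relative
entropy terms, by Theorem~\ref{shared}. Thus
$I(W_1;\y_0)-I(W_1;\z')\le n[g(N_1)-g(V/2)]$. Adding \eqref{first} proves the
claim.

\emph{2)} For positive definite $B_1,B_2$ and vectors $v_1,v_2$, the
Cauchy--Schwarz inequality gives
\[
(v_1+v_2)^T(B_1+B_2)^{-1}(v_1+v_2)\le v_1^TB_1^{-1}v_1+v_2^TB_2^{-1}v_2 .
\]
Take $B_1=M(\Theta)^{-1}$, $B_2=U^{-1}-\Theta^{-1}$ and $v_2=(L-I)v_1$. Then
\begin{equation}\label{order}
L^TM(U)L\preceq\Psi(\Theta)\preceq M(V/2)\preceq M(V).
\end{equation}
Since $\Gamma\succeq0$ and $J\succeq0$, both trace terms in \eqref{main} are
nonpositive.

\emph{3)} The hypothesis implies that of part 2, as $M(V/2)\preceq V/2$. The
difference of mutual informations in \eqref{fano} is at most
\begin{equation}\label{split}
I(W_2;\uu)+I(W_1;\y|W_2)-I(W_1;\z|W_2),\qquad\uu=A\x_2+\n_1 .
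\end{equation}
Condition on $W_2=w$. This leaves the law of $(W_1,\x_1)$ and its independence
from $\x_2$ intact. Define $\rr$, $J_w$ and $\Gamma_w$ by \eqref{rdef} for the
conditional law of $\x_2$.

By \eqref{recover} we may take $\n_1=A\n_3+U\n_{G_1}$. Then
$(\x_2,\n_3)\to\q\to\uu$ is a Markov chain, and
$\E[N_3^{-1}\n_3|\x_2,\n_1]=A^TN_1^{-1}\n_1$. By \eqref{res}, the residual of
$\uu$ with reference covariance $U$ is
\[
A\,\E[S_2A^TN_1^{-1}\n_1-\x_2\mid\uu]
=A\,\E[S_2N_3^{-1}\n_3-\x_2\mid\uu]=\E[AV\rr\mid\uu].
\]
Now (F2) and Jensen's inequality give
$D(\uu)\le\frac12\|AV\rr\|^2_{U^{-1}}=\frac n2\tr(J_wL^TUL)$ under this
conditional law. The average over $w$ of these relative entropies is at least
$I(W_2;\uu)$.

Apply Theorem~\ref{path} for each $w$, and let $\bar J$ and $\bar\Gamma$ be the
averages of $J_w$ and $\Gamma_w$. Then \eqref{split}, divided by $n$, is at
most
\[
R^G+\tfrac12\tr\bar\Gamma\big[L^TM(U)L-M(V)\big]
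+\tfrac12\tr\bar J\big[\Psi(\Theta)+L^TUL-M(V/2)\big].
\]
Here $\bar J\succeq0$, and $\bar\Gamma\succeq0$ by the helper's constraint. By
\eqref{order} and the hypothesis, the bound is at most $R^G$.

\emph{4)} For a vector $v$ and small $\epsilon>0$, let the helper jam with
covariance $S_2-\epsilon Vvv^TV$. Since
$dg(\Theta)=-\frac12\tr(\Theta^{-1}M(\Theta)\Theta^{-1}d\Theta)$, the achieved
rate is
\[
R^G+\tfrac\epsilon2\,v^T\big[L^TM(U)L-M(V)\big]v+O(\epsilon^2).
\]
If the stated condition fails, this exceeds $R^G$ for some $v$ and $\epsilon$.
\end{IEEEproof}

\section{The Secrecy Capacity of The Single Antenna Channel}
Consider \eqref{scalar} with $a,P_1,P_2>0$ and $b\ge0$. Dividing $z$ and $x_2$
by $\sqrt a$ gives an AWCH with $S_1=P_1$, $S_2=P_2/a$, $N_1=1$, $N_2=1/a$ and
$A=\sqrt{ab}$. Thus
\[
U=1+bP_2,\qquad V=\frac{1+P_2}a,\qquad
L=\sqrt{\frac ba}\,\frac{1+P_2}{1+bP_2},\qquad
M(\Theta)=\frac{P_1\Theta}{P_1+\Theta}.
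\]
Put $k=\max\{L,2-L\}$.

\begin{thm}\label{siso}
The following hold for the channel \eqref{scalar}.
\begin{enumerate}
\item If $b=0$ or $b\ge1+P_1$, and $P_2+2\ge4a(1+1/P_1)$, then
\[
C_s=\gamma(P_1)-\gamma\Big(\frac{aP_1}{1+P_2}\Big).
\]
This statement becomes false if $4$ is replaced by any smaller number than
$e$. For each fixed $P_1$, it becomes false if $4$ is replaced by $2$.
\item If $k^2M(U)<M(V/2)$, that is, if
\begin{equation}\label{weak}
k^2\,\frac{1+bP_2}{1+P_1+bP_2}<\frac{1+P_2}{1+2aP_1+P_2},
\end{equation}
then
\begin{equation}\label{weakcap}
C_s=\gamma\Big(\frac{P_1}{1+bP_2}\Big)-\gamma\Big(\frac{aP_1}{1+P_2}\Big).
\end{equation}
Conversely, \eqref{weakcap} can hold only if
\[
L^2\,\frac{1+bP_2}{1+P_1+bP_2}\le\frac{1+P_2}{1+aP_1+P_2}.
\]
\item If $k^2M(U)+L^2U<M(V/2)$, then $C_{\rm sum}$ also equals
\eqref{weakcap}.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
\emph{1)} The converse is part 1 of Theorem~\ref{cap} with $p=P_1$. For $b=0$
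the stated rate is $R^G$. For $b\ge1+P_1$ the same rate is achievable by
\cite[Theorem 3]{tang}, where the helper sends a Gaussian dummy codeword that
the receiver decodes and removes.

To test the constant, take $b=0$. Let both terminals be active for a fraction
$\tau$ of the time, with powers $P_1/\tau$ and $P_2/\tau$. This achieves
$\rho(\tau)=\tau R^G(P_1/\tau,P_2/\tau)$. With $\eta=P_1/(1+P_1)$,
\[
2\rho'(1)=\log\frac{V(1+P_1)}{V+P_1}-\eta+\frac{P_1}{aV(V+P_1)} .
\]
Fix $c>0$, set $P_2+2=ca(1+1/P_1)$, and let $a\to\infty$. Then $V\to c/\eta$
and $2\rho'(1)\to-\log(1-\eta+\eta^2/c)-\eta$. This limit is negative exactly
when
\[
c<\frac{\eta^2}{e^{-\eta}-1+\eta}.
\]
In that case, for large $a$, some $\tau<1$ beats the stated rate. The right
side exceeds $2$ for every $\eta\in(0,1)$ and tends to $e$ as $\eta\to1$.

\emph{2) and 3)} The function $M$ is increasing and concave, with $M(0)=0$,
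and $k\ge\max\{1,L\}$. Hence \eqref{weak} gives
$M(L^2U)\le k^2M(U)<M(V/2)$, so that $L^2U<V/2$. Likewise $U<V/2$.

If $L\ne1$, choose $\Theta$ with $M(\Theta)=kM(U)$. Then $U<\Theta<V/2$ and
$U^{-1}-\Theta^{-1}=(k-1)/(kM(U))$. As $|L-1|=k-1$,
\[
\Psi(\Theta)=kM(U)+k(k-1)M(U)=k^2M(U).
\]
If $L=1$, then $\Psi(\Theta)=M(\Theta)$ tends to $k^2M(U)$ as
$\Theta\downarrow U$, and we take $\Theta$ close to $U$. Parts 2 to 4 of
Theorem~\ref{cap} now give the claims.
\end{IEEEproof}

For example, let $a=2$, so that no secret communication is possible without
the helper. With $b=0$ and $P_1=P_2=10$, the secrecy capacity is $0.982$ bits
per channel use, while the best of the three upper bounds in \cite{tang} is
$1.085$ bits. With $b=0.01$ and $P_1=P_2=20$, the condition of part 3 reads
$3.57<4.16$, and $C_s=C_{\rm sum}=1.302$ bits.

\section{Conclusion}
We determined the secrecy capacity of the Gaussian wire-tap channel with a
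helper on explicit sets of channels with weak, zero and very strong
interference. We also found the secrecy sum capacity of the nondegraded
multiple access wire-tap channel on an open set. On these sets no structured
code improves on Gaussian signals. The converses rest on enhancing the
eavesdropper until her noise has a large Gaussian part.

The problem is not solved for all parameters. Our conditions leave out
intermediate interference, where structured codes win at high power, and weak
jamming, where on-off transmission can beat constant power. The full region of
the broadcast channel of \cite{bmk} in the presence of a helper is not
determined here either.

\end{document}
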